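\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\LH}{L(\mathcal{H}_1,\mathcal{H}_2)}
\newcommand{\sh}{A_{/(\mathcal{S},\mathcal{T})}}
\newcommand{\MA}{\mathcal{M}^-(A,\mathcal{S},\mathcal{T})}
\newcommand{\ang}[2]{c_0\left[\,#1,\,#2\,\right]}
\newcommand{\ol}{\overline}
\newcommand{\EOE}{\hfill$\blacktriangle$}

\title{Bilateral Shorted Operators and the Minus Order:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
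Antezana, Corach and Stojanoff proved that the bilateral shorted operator of a
complementable operator is a maximum for the minus order. We deduce both halves
of their theorem from one range inclusion and the monotonicity of the Dixmier
angle, without approximating sequences or oblique projections. The same argument
determines which weakly complementable operators satisfy the conclusion.
\end{abstract}

\section{Introduction}

The subject of this note is the extremal property of the bilateral shorted
operator. Let $A$ be a bounded operator from a Hilbert space $\cH_1$ to a Hilbert
space $\cH_2$, and let $\cS\subseteq\cH_1$ and $\cT\subseteq\cH_2$ be closed
subspaces. Write
\begin{equation}\label{blocks}
A=\begin{pmatrix}A_{11}&A_{12}\\ A_{21}&A_{22}\end{pmatrix}
:\ \cS\oplus\cS^\perp\longrightarrow\cT\oplus\cT^\perp .
\end{equation}
When $A_{22}$ is invertible, the shorted operator $Z=\sh$ is the Schur complement
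$A_{11}-A_{12}A_{22}^{-1}A_{21}$, bordered by zeros. J. Antezana, G. Corach and
D. Stojanoff \cite{ACS} defined $Z$ without assuming that any range is closed.
Their main theorem \cite[Theorem 4.15]{ACS} says that, if $A$ is complementable,
then $Z$ is the maximum, for the minus order $\le^-$, of the operators $C\le^-A$
such that $C$ takes values in $\cT$ and $C^*$ takes values in $\cS$.

Our goal is a simpler proof of this theorem, with the same definitions and
hypotheses. The relation $C\le^-A$ means that the ranges of $C$ and $A-C$ form a
positive angle, and that so do the ranges of their adjoints. Such a condition
survives when the subspaces are made smaller, so it is enough to compare ranges.
The definition of $Z$ displays $A-Z$ as a column times a row, and this shows that
\[
\text{the range of $A-Z$ is contained in } \ol{A(\cS^\perp)} .
\]
The subspace on the right forms a positive angle with $\cT$, which gives
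$Z\le^-A$. It also lies in the closure of the range of $A-C$ for every competitor
$C$, which gives $C\le^-Z$.

We denote by $\LH$ the space of bounded operators from $\cH_1$ to $\cH_2$, by
$R(B)$ and $N(B)$ the range and the nullspace of $B$, and by $P_\cM$ the
orthogonal projection onto a closed subspace $\cM$. The operator $A$, the
subspaces $\cS,\cT$ and the blocks \eqref{blocks} keep their meaning throughout.
The only tools we quote are those needed to define $Z$, namely the polar
decomposition and the theorem of R. G. Douglas \cite{Douglas}. The latter asserts
that, for bounded Hilbert space operators $B$ and $D$ with the same codomain,
\[
R(B)\subseteq R(D)\iff BB^*\le\lambda DD^*\text{ for some }\lambda\ge0
\iff B=DX\text{ for some bounded }X .
\]
In that case exactly one solution $X$ has range in $N(D)^\perp=\ol{R(D^*)}$. It is
called the \textbf{reduced solution}.

\bigskip
\noindent\textbf{Historical survey:}
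For positive operators and the usual order, the shorted operator arose as a
maximum in the work of M. G. Krein \cite{Krein}, W. N. Anderson \cite{Anderson},
and Anderson and G. E. Trapp \cite{AT}. Complementable matrices were introduced by
T. Ando \cite{Ando} and, for two subspaces, by D. Carlson and E. V. Haynsworth
\cite{CH}. The matrix case of the theorem discussed here belongs to S. K. Mitra
\cite{Mitra}.

The proof in \cite{ACS} has three stages. First, $Z$ is characterized through
approximating sequences, in the manner of C. A. Butler and T. D. Morley \cite{BM},
by a compactness argument (Lemma 4.4 and Proposition 4.5 there). Second, oblique
projections $P$ and $Q$ are constructed and shown to satisfy $Z=AP=QA$
(Propositions 3.2 and 4.7). Third, the minus order is translated into
factorizations through oblique projections, and back (Proposition 4.13). This last
stage uses that two closed subspaces at a positive angle have a closed sum, and
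that the associated projection is bounded.

M. L. Arias and A. Maestripieri \cite[Lemma 2.4]{AM} compute the reduced solutions
that define $Z$ in the complementable case. Their formula can replace the first
stage, and this yields the shortest earlier proof we know of; it retains the other
two stages. For positive $A$ and $\cS=\cT$, M. Contino, J. I. Giribet and
Maestripieri \cite[Theorem 3.9]{CGM} determined exactly when $Z$ is the maximum,
again by means of projections. Further results on complementability and the minus
order appear in \cite{ACM} and \cite{CMM}; we have not compared our argument with
the full text of these two papers.

The proof below uses none of the three stages, and it does not compute the reduced
solutions. We claim no priority for its two ingredients. Lemma \ref{angle} is part
of \cite[Proposition 3.3]{ACS}, and we give it a direct proof. Proposition
\ref{range} is the two-sided form of an inclusion known for positive operators
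(see \cite[Theorem 3.1]{CGM}), and its factorization is modelled on the positive
case of \cite{AT}. Our contribution is the observation that these two facts
already imply the theorem.

\medskip
Section 2 recalls the Dixmier angle, and Section 3 expresses complementability in
terms of it. Section 4 contains the range inclusion, the theorem and, as a
by-product, the extension of \cite[Theorem 3.9]{CGM} to all weakly complementable
operators.

\section{Preliminaries}

\begin{fed}
For subspaces $\cM$ and $\cN$ of a Hilbert space, closed or not, the cosine of
their \textit{Dixmier angle} is
\[
\ang{\cM}{\cN}=\sup\big\{\,|\langle x,y\rangle| :\ x\in\cM,\ y\in\cN,\
\|x\|\le1,\ \|y\|\le1\,\big\}.
\]
\end{fed}

\noindent The supremum is unchanged if the subspaces are replaced by their
closures. Hence
\begin{equation}\label{monotone}
\cM'\subseteq\ol{\cM},\quad \cN'\subseteq\ol{\cN}
\quad\Longrightarrow\quad \ang{\cM'}{\cN'}\le\ang{\cM}{\cN}.
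\end{equation}
If $\cM$ is closed, the supremum over $x$ equals $\|P_\cM y\|$. So
$\ang{\cM}{\cN}$ is the least $c\ge0$ such that $\|P_\cM y\|\le c\|y\|$ for all
$y\in\cN$.

\section{Complementable operators}

\begin{fed}\label{comp}
The operator $A$ is \textbf{$(\cS,\cT)$-complementable} if
\[
R(A_{21})\subseteq R(A_{22})\quad\text{and}\quad R(A_{12}^*)\subseteq R(A_{22}^*),
\]
and \textbf{$(\cS,\cT)$-weakly complementable} if
\[
R(A_{21})\subseteq R(|A_{22}^*|^{1/2})\quad\text{and}\quad
R(A_{12}^*)\subseteq R(|A_{22}|^{1/2}).
\]
\end{fed}

\begin{rem}
The first notion implies the second, because $R(B)=R(|B^*|)\subseteq
R(|B^*|^{1/2})$ for every operator $B$. We have stated it in the form of
\cite[Proposition 3.2]{ACS}. The form going back to \cite{Ando,CH} asks for
operators $M_r=P_{\cS^\perp}M_r$ and $M_l=M_lP_{\cT^\perp}$ such that
$P_{\cT^\perp}AM_r=P_{\cT^\perp}A$ and $M_lAP_{\cS^\perp}=AP_{\cS^\perp}$. These
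equations give $A_{21}=A_{22}X$ and $A_{12}=YA_{22}$, with $X=(M_r)_{21}$ and
$Y=(M_l)_{12}$. Conversely, from such $X$ and $Y$ one obtains
$M_r=\left(\begin{smallmatrix}0&0\\X&I\end{smallmatrix}\right)$ and
$M_l=\left(\begin{smallmatrix}0&Y\\0&I\end{smallmatrix}\right)$. Thus the two
forms agree, by Douglas' theorem. \EOE
\end{rem}

\begin{lem}\label{angle}
The operator $A$ is $(\cS,\cT)$-complementable if and only if
\[
\ang{\cT}{A(\cS^\perp)}<1\quad\text{and}\quad\ang{\cS}{A^*(\cT^\perp)}<1 .
\]
\end{lem}

\begin{proof}
For $y\in\cS^\perp$, the components of $Ay$ in $\cT$ and $\cT^\perp$ are $A_{12}y$
and $A_{22}y$. Hence, for $0\le c<1$,
\[
\|P_\cT Ay\|\le c\,\|Ay\|\iff\|A_{12}y\|^2\le\frac{c^2}{1-c^2}\,\|A_{22}y\|^2 .
\]
So the first cosine is less than $1$ exactly when
$A_{12}^*A_{12}\le\lambda A_{22}^*A_{22}$ for some $\lambda\ge0$, that is, when
$R(A_{12}^*)\subseteq R(A_{22}^*)$. Applied to $(A^*,\cT,\cS)$, this shows that
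the second cosine is less than $1$ exactly when $R(A_{21})\subseteq R(A_{22})$.
\end{proof}

\section{Shorted operators}

Let $A_{22}=U|A_{22}|$ be the polar decomposition, and put
\[
W=|A_{22}|^{1/2},\qquad V=|A_{22}^*|^{1/2}U=UW .
\]
Then $A_{22}=VW$. Since $U$ is isometric on $R(W)$, we have $N(V)=N(W)$. Since
$VV^*=|A_{22}^*|$, we have $R(V)=R(|A_{22}^*|^{1/2})$. Weak complementability
therefore says that the two equations in the next definition can be solved.

\begin{fed}[{\cite[Definition 4.1]{ACS}}]
Let $A$ be $(\cS,\cT)$-weakly complementable. Its \textbf{bilateral shorted
operator} is
\[
\sh=\begin{pmatrix}A_{11}-F^*E&0\\0&0\end{pmatrix},
\]
where $E$ and $F$ are the reduced solutions of $VE=A_{21}$ and
$WF=A_{12}^*$.\footnote{The arXiv text of \cite[Definition 4.1]{ACS} names $E$ and
$F$ in the opposite order, a misprint. We name them as in the proof of
\cite[Proposition 4.5]{ACS}, so that $F^*E$ maps $\cS$ into $\cT$.}
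\end{fed}

\begin{pro}\label{range}
Let $A$ be $(\cS,\cT)$-weakly complementable, and let $Z=\sh$. Then
\[
R(A-Z)\subseteq\ol{A(\cS^\perp)}\quad\text{and}\quad
R(A^*-Z^*)\subseteq\ol{A^*(\cT^\perp)} .
\]
\end{pro}

\begin{proof}
From $A_{12}=F^*W$, $A_{21}=VE$ and $A_{22}=VW$ we get
\[
A-Z=\begin{pmatrix}F^*\\V\end{pmatrix}\begin{pmatrix}E&W\end{pmatrix},
\qquad
A^*-Z^*=\begin{pmatrix}E^*\\W\end{pmatrix}\begin{pmatrix}F&V^*\end{pmatrix}.
\]
In the first product the row takes values in $\ol{R(W)}$, because
$R(E)\subseteq N(V)^\perp=N(W)^\perp$. The column sends $Wy$ to $Ay$ for each
$y\in\cS^\perp$, so it maps $\ol{R(W)}$ into $\ol{A(\cS^\perp)}$. In the second
product the row takes values in $\ol{R(V^*)}$, because
$R(F)\subseteq N(W)^\perp=N(V)^\perp$. The column sends $V^*v$ to $A^*v$ for each
$v\in\cT^\perp$, so it maps $\ol{R(V^*)}$ into $\ol{A^*(\cT^\perp)}$.
\end{proof}

\bigskip
\noindent\textbf{The minus partial order.} We now recall the order and prove the
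theorem.

\begin{fed}[{\cite[Definition 4.11]{ACS}}]
For $B,C\in\LH$, the relation $C\le^-B$ means that
\[
\ang{R(C)}{R(B-C)}<1\quad\text{and}\quad\ang{R(C^*)}{R(B^*-C^*)}<1 .
\]
\end{fed}

\noindent The set to be maximized is
\[
\MA=\big\{\,C\in\LH:\ C\le^-A,\ \ R(C)\subseteq\cT,\ \ R(C^*)\subseteq\cS\,\big\}.
\]

\begin{teo}[Antezana, Corach and Stojanoff]\label{main}
If $A\in\LH$ is $(\cS,\cT)$-complementable, then
\[
\sh=\max_{\le^-}\ \MA .
\]
\end{teo}

\begin{proof}
Let $Z=\sh$. Its block form gives $R(Z)\subseteq\cT$ and $R(Z^*)\subseteq\cS$. By
Proposition \ref{range}, \eqref{monotone} and Lemma \ref{angle},
\begin{align*}
\ang{R(Z)}{R(A-Z)}&\le\ang{\cT}{A(\cS^\perp)}<1,\\
\ang{R(Z^*)}{R(A^*-Z^*)}&\le\ang{\cS}{A^*(\cT^\perp)}<1 .
\end{align*}
Hence $Z\in\MA$.

Now let $C\in\MA$. Since $C$ vanishes on $\cS^\perp$ and $C^*$ vanishes on
$\cT^\perp$, we have $A(\cS^\perp)\subseteq R(A-C)$ and
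$A^*(\cT^\perp)\subseteq R(A^*-C^*)$. Proposition \ref{range} and the identity
$Z-C=(A-C)-(A-Z)$ then give $R(Z-C)\subseteq\ol{R(A-C)}$ and
$R(Z^*-C^*)\subseteq\ol{R(A^*-C^*)}$. By \eqref{monotone},
\begin{align*}
\ang{R(C)}{R(Z-C)}&\le\ang{R(C)}{R(A-C)}<1,\\
\ang{R(C^*)}{R(Z^*-C^*)}&\le\ang{R(C^*)}{R(A^*-C^*)}<1 .
\end{align*}
Hence $C\le^-Z$.
\end{proof}

\begin{rem}
The maximum is unique, because $\le^-$ is antisymmetric. Indeed, suppose that
$C\le^-B$ and $B\le^-C$. If $B^*y=0$, then $(C^*-B^*)y=C^*y$ lies in
$R(C^*)\cap R(B^*-C^*)=\{0\}$. Taking orthogonal complements, we get
$R(C-B)\subseteq\ol{R(B)}$, and then $\ang{R(B)}{R(C-B)}<1$ forces $C=B$. \EOE
\end{rem}

\noindent The second paragraph of the proof of Theorem \ref{main} needs only weak
complementability. This leads to a criterion which applies whenever the shorted
operator is defined.

\begin{cor}\label{weak}
Let $A$ be $(\cS,\cT)$-weakly complementable, and put $Z=\sh$,
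$\cS_0=\ol{R(Z^*)}$ and $\cT_0=\ol{R(Z)}$. Then:
\begin{enumerate}
\item[\rm 1.] $C\le^-Z$ for every $C\in\MA$.
\item[\rm 2.] $Z$ is the maximum of $\MA$ if and only if $A$ is
$(\cS_0,\cT_0)$-complementable.
\end{enumerate}
\end{cor}

\begin{proof}
Item 1 is the second paragraph of the proof of Theorem \ref{main}. Consequently,
$Z$ is the maximum if and only if $Z\le^-A$. Since
$\cS^\perp\subseteq N(Z)=\cS_0^\perp$, Proposition \ref{range} gives
\[
A(\cS^\perp)\subseteq A(\cS_0^\perp)\subseteq R(A-Z)\subseteq\ol{A(\cS^\perp)} .
\]
Thus $\ang{R(Z)}{R(A-Z)}=\ang{\cT_0}{A(\cS_0^\perp)}$. The same argument for the
adjoints gives $\ang{R(Z^*)}{R(A^*-Z^*)}=\ang{\cS_0}{A^*(\cT_0^\perp)}$. Now apply
Lemma \ref{angle} to the pair $(\cS_0,\cT_0)$.
\end{proof}

\begin{rem}
For positive $A$ and $\cS=\cT$, item 2 is \cite[Theorem 3.9]{CGM}. In general, its
``only if'' part also follows from \cite[Theorem 3.4]{AM}.

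If $A$ is not complementable, the criterion may hold or fail. Take
$\cH_1=\cH_2=\mathbb{C}\oplus\ell^2$ and $\cS=\cT=\mathbb{C}\oplus\{0\}$. Let
$W=\operatorname{diag}(1/n)_{n\ge1}$, regard $e=(1/n)_{n\ge1}$ as an operator from
$\mathbb{C}$ to $\ell^2$, and set
\[
A=\begin{pmatrix}t+\|e\|^2&(We)^*\\ We&W^2\end{pmatrix},\qquad t\in\mathbb{C}.
\]
This operator is weakly complementable, with $E=F=e$ and $Z=tP_\cS$. It is not
$(\cS,\cS)$-complementable, since $W$ is injective and $e\notin R(W)$. If $t=0$,
then $\cS_0=\cT_0=\{0\}$ and $Z$ is the maximum. If $t\neq0$, then
$\cS_0=\cT_0=\cS$, and $Z$ is an upper bound of $\MA$ that does not belong to
it. \EOE
\end{rem}

{\small
\begin{thebibliography}{99}

\bibitem{Anderson} W. N. Anderson Jr., {\em Shorted operators}, SIAM J. Appl.
Math. 20 (1971), 520--525.

\bibitem{AT} W. N. Anderson Jr. and G. E. Trapp, {\em Shorted operators II}, SIAM
J. Appl. Math. 28 (1975), 60--71.

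\bibitem{Ando} T. Ando, {\em Generalized Schur complements}, Linear Algebra Appl.
27 (1979), 173--186.

\bibitem{ACS} J. Antezana, G. Corach and D. Stojanoff, {\em Bilateral shorted
operators and parallel sums}, Linear Algebra Appl. 414 (2006), 570--588.
Statements are numbered as in arXiv:math/0509327.

\bibitem{ACM} M. L. Arias, G. Corach and A. Maestripieri, {\em On complementable
operators in the sense of T. Ando}, Linear Algebra Appl. 594 (2020).

\bibitem{AM} M. L. Arias and A. Maestripieri, {\em On partial orders of
operators}, arXiv:2105.09098.

\bibitem{BM} C. A. Butler and T. D. Morley, {\em A note on the shorted operator},
SIAM J. Matrix Anal. Appl. 9 (1988), 147--155.

\bibitem{CH} D. Carlson and E. V. Haynsworth, {\em Complementable and almost
definite matrices}, Linear Algebra Appl. 52/53 (1983), 157--176.

\bibitem{CGM} M. Contino, J. I. Giribet and A. Maestripieri, {\em Shorted
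operators and minus order}, arXiv:1802.01973.

\bibitem{CMM} M. Contino, A. Maestripieri and S. Marcantognini, {\em Semiclosed
projections and applications}, arXiv:1911.04251.

\bibitem{Douglas} R. G. Douglas, {\em On majorization, factorization, and range
inclusion of operators on Hilbert space}, Proc. Amer. Math. Soc. 17 (1966),
413--415.

\bibitem{Krein} M. G. Krein, {\em The theory of self-adjoint extensions of
semibounded Hermitian operators and its applications}, Mat. Sb. (N.S.) 20 (62)
(1947), 431--495.

\bibitem{Mitra} S. K. Mitra, {\em The minus partial order and the shorted matrix},
Linear Algebra Appl. 83 (1986), 1--27.

\end{thebibliography}
}
\end{document}
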